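# Exact stability theory for the periodic waves of the two-dimensional Benjamin-Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear stability problem for the periodic traveling waves of the two-dimensional Benjamin-Ono (2DBO) equation is reduced to a scalar dispersion relation, valid at all amplitudes and perturbation wavelengths. The dispersion relation of the 2DBO-Whitham system is shown to be its long-wave limit. It is proved that the periodic waves of the 2DBOII equation, previously reported to be stable, are all unstable. Instability occurs at every Floquet exponent for suitable transverse wavenumbers, and at every nonzero transverse wavenumber for suitable Floquet exponents. Sharp stability thresholds are obtained for both variants of the equation, the growth rates of an infinite family of co-periodic modes are computed asymptotically, and nonlinear instability is established.

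## I. Introduction

Dispersive shock waves are built from slowly modulated periodic waves, so the stability of periodic waves is a basic question of modulation theory [1,2]. At finite amplitude it is best understood for integrable equations. For example, the cnoidal waves of the Kadomtsev-Petviashvili II (KPII) equation are spectrally stable [3].

Without integrability, resonances can produce weak instabilities that are hard to detect. For water waves, infinitely many were found at small amplitude in [4], and for generic waves of finite amplitude in [5].

In this work we consider the 2DBO equation for long internal waves in deep fluids [6],

$$(u_t+uu_x+\epsilon\mathcal H[u_{xx}])_x+\lambda u_{yy}=0, \tag{1}$$

where $\mathcal H[e^{i\kappa x}]=i\,\mathrm{sgn}(\kappa)e^{i\kappa x}$. The cases $\lambda=-1$ and $\lambda=1$ are called 2DBOI and 2DBOII. Up to symmetries, we may take $\epsilon=1$ and write the nonconstant periodic waves [7] as $u=U(x-ct)$, with

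$$U(x)=2\sum_{n\in\mathbb Z}r^{|n|}e^{inx},\qquad c=\frac{1+r^2}{1-r^2},\qquad 0<r<1. \tag{2}$$

These waves are stable in one dimension [8,9]. Ablowitz, Biondini and Wang [10] derived their two-dimensional Whitham system (see also [11]). From its linearization for $x$-independent modulations, they concluded that all the waves are spectrally unstable for 2DBOI and spectrally stable for 2DBOII. Bhavna, Kumar and Pandey [12] studied small waves. They proved instability for 2DBOI, and stability for 2DBOII under co-periodic perturbations of long transverse wavelength. Their expansion near the finite-wavelength resonances of 2DBOII detected no instability.

Here we treat the linearized equation without expanding in amplitude or wavelength. Let $\xi$ be the Floquet exponent and $\ell$ the transverse wavenumber. We prove the following for every $r\in(0,1)$.

1. The spectrum obeys an exact dispersion relation, whose long-wave limit is that of [10].
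2. For every $\xi$, the 2DBOII wave is stable up to a sharp threshold in $\ell$, and unstable on an unbounded open set of $\ell$. For 2DBOI there is a sharp short-wave cutoff.
3. For every $\ell\ne0$, the 2DBOII wave has unstable modes of arbitrarily high frequency.
4. The 2DBOII wave has purely growing co-periodic modes at wavenumbers $\ell_n\sim n^{3/2}$, with growth rates
$$\sigma_n\sim\frac{2\cdot3^{4/3}}{\Gamma(1/3)^2}\,\frac{r^{2n+2}}{(1-r^2)^{4/3}\,n^{1/3}},\qquad n\to\infty. \tag{3}$$
5. These spectral instabilities imply nonlinear instability on periodic domains.

Thus the stability conclusion of [10] for 2DBOII fails at every amplitude, even for co-periodic perturbations.

The main step combines a discrete Hardy inequality with a three-term recurrence, in the spirit of Ince's proof that the gaps of the Mathieu equation are open [13]. We also use the eigenvalue curves of a self-adjoint pencil, as in Krein signature theory [14], and Grenier's method for nonlinear instability [15,16].

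## II. Derivation of the exact dispersion relation

### II.A The linearized problem

Let $\rho=(c-1)/2$ and $P=\rho(1+\rho)$. In terms of the Riemann variables of [10], the wave (2) has $(r_1,r_2,r_3)=(0,\rho,1+\rho)$. Setting $u=U+v$ in the moving frame gives

$$v_t=\mathcal Lv-vv_x,\qquad \mathcal L=\partial_x(|\partial_x|+c-U)-\lambda\partial_x^{-1}\partial_y^2. \tag{4}$$

We seek linear modes $v=e^{i\nu t+i\ell y}\sum_{\kappa\in\Lambda}w_\kappa e^{i\kappa x}$, where $\Lambda=(\xi+\mathbb Z)\setminus\{0\}$ and $0\le\xi<1$. For $\xi=0$ and $\ell\neq0$, Eq. (1) forces $w_0=0$, and we keep this convention when $\ell=0$. With $s=\lambda\ell^2$ we obtain

$$d_\kappa w_\kappa=2\phi_\kappa\quad(\kappa\in\Lambda),\qquad d_\kappa=|\kappa|+c-\frac\nu\kappa-\frac s{\kappa^2}. \tag{5}$$

Here $\phi=Gw$, and $G$ is the matrix $r^{|\kappa-\kappa'|}$ on $\xi+\mathbb Z$. It is bounded and positive definite, and its inverse is tridiagonal:

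$$(1-r^2)(G^{-1}\phi)_\kappa=(1+r^2)\phi_\kappa-r(\phi_{\kappa+1}+\phi_{\kappa-1}). \tag{6}$$

The eigenvalues $\nu$ are symmetric under complex conjugation. We call the wave *stable at $(\xi,s)$* if they are all real, and *unstable* otherwise.

### II.B Rank-one coupling

For $a>0$, define on $\ell^2(a+\mathbb N_0)$ the matrix and vector

$$A_a(s)_{\kappa\kappa'}=\omega(\kappa,s)\delta_{\kappa\kappa'}-2\sqrt{\kappa\kappa'}\,r^{|\kappa-\kappa'|},\qquad (g_a)_\kappa=\sqrt\kappa\,r^\kappa,$$

where $\omega(\kappa,s)=\kappa^2+c\kappa-s/\kappa$. The second term of $A_a$ has relative bound zero with respect to $\kappa^2$. Hence $A_a(s)$ is self-adjoint on the domain of $\kappa^2$, is bounded below, and has compact resolvent. Denote its eigenvalues by $\alpha^a_0(s)\le\alpha^a_1(s)\le\cdots$.

Let $(a,b)=(\xi,1-\xi)$ if $\xi\ne0$, and $(a,b)=(1,1)$ if $\xi=0$. Put $z_\kappa=|\kappa|^{-1/2}w_\kappa$ and split $z=(z_+,z_-)$ according to the sign of $\kappa$. For sites of opposite sign, $r^{|\kappa-\kappa'|}=r^{|\kappa|}r^{|\kappa'|}$. Therefore Eq. (5) becomes $B(\nu,s)z=0$, with

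$$B(\nu,s)=\begin{pmatrix}A_a(s)-\nu&-2g_ag_b^T\\-2g_bg_a^T&A_b(s)+\nu\end{pmatrix}=B(0,s)-\nu J, \tag{7}$$

where $J=\mathrm{diag}(1,-1)$. Its quadratic form is $\sum d_\kappa|w_\kappa|^2-2\langle w,Gw\rangle$.

The operator $JB(0,s)$ is a bounded perturbation of a self-adjoint operator with compact resolvent. Its spectrum is therefore discrete, with $|\mathrm{Im}\,\nu|\le2\|g_a\|\|g_b\|$. The eigenvectors decay faster than any power of $\kappa$, by iterating Eq. (5). Non-real eigenvalues persist under small changes of $s$ and of $\xi\in(0,1)$.

Solving each row of Eq. (7) for $z_\pm$ shows that *a non-real $\nu$ is an eigenvalue if and only if*

$$4M_a(\nu)M_b(-\nu)=1,\qquad M_a(\nu)=\langle g_a,(A_a(s)-\nu)^{-1}g_a\rangle. \tag{8}$$

This is the exact dispersion relation.

### II.C A Hardy inequality and the half-line spectrum

Let $s\ge0$, so that $\omega$ increases with $\kappa$. Fix a site $\kappa_*>0$ and take $\nu=\omega(\kappa_*,s)$, so that $d_{\kappa_*}=0$. At $\kappa=\kappa_*+m$ with $m\ge1$,

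$$d_\kappa=\frac m\kappa\Big(\kappa+\kappa_*+c+\frac s{\kappa\kappa_*}\Big)\ \ge\ d^0_m:=\frac{m(m+2\kappa_*+c)}{m+\kappa_*}. \tag{9}$$

The inequality is strict when $s>0$.

Define $f_m=m(m+2\kappa_*+c)r^m$ for $m\ge0$, and $f_m=0$ for $m<0$. By Eq. (6), $G^{-1}$ maps $mr^m$ to $r^m$ and $m^2r^m$ to $(2m-c)r^m$. Hence $(G^{-1}f)_m=2f_m/d_m^0$ for $m\ge1$.

Now use $2|\phi_m\phi_{m+1}|\le(f_{m+1}/f_m)|\phi_m|^2+(f_m/f_{m+1})|\phi_{m+1}|^2$ in Eq. (6). For every $\phi\in\ell^2$ that vanishes at $m\le0$, this gives

$$\langle\phi,G^{-1}\phi\rangle\ge\sum_{m\ge1}\frac{2|\phi_m|^2}{d^0_m}. \tag{10}$$

We apply this with $\kappa_*=a+j$. On the first $j+1$ sites $d_\kappa\le0$, so $A_a-\nu$ is negative definite on their span.

Next consider the subspace of codimension $j+1$ on which $w_\kappa=0$ for $\kappa<\kappa_*$ and $\phi_{\kappa_*}=0$. There $\phi_\kappa=0$ for all $\kappa\le\kappa_*$. Let $E=\langle w,Gw\rangle=\langle\phi,G^{-1}\phi\rangle$. The Cauchy-Schwarz inequality and Eq. (10) give

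$$E^2\le\tfrac12E\sum_{m\ge1}d_m^0|w_m|^2.$$

By Eq. (9), $A_a-\nu$ is nonnegative on this subspace, and positive if $s>0$. The min-max principle then yields

$$\alpha^a_j(s)<\omega(a+j,s)\le\alpha^a_{j+1}(s),\qquad j\ge0, \tag{11}$$

with both inequalities strict for $s>0$.

For $s=0$, the sequence $w=G^{-1}f$ gives an eigenvector with eigenvalue $\omega(a+j,0)$, so the second inequality is an equality. Also, for $w_\kappa=\kappa r^\kappa$ on $a+\mathbb N_0$, summing geometric series gives $2(Gw)_\kappa=(\kappa^2+c\kappa-a^2+a+2P)r^\kappa$. So $g_a$ is itself an eigenvector of $A_a(0)$. Altogether,

$$\begin{gathered}A_a(0)g_a=\alpha_0^a(0)g_a,\qquad \alpha^a_0(0)=a^2-a-2P,\\ \alpha^a_{j+1}(0)=(a+j)(a+j+c),\qquad \|g_a\|^2=r^{2a}(a+\rho)(1+\rho).\end{gathered} \tag{12}$$

### II.D Absence of eigenvalue crossings

*Simplicity.* Let $s>0$, let $\nu$ be real, and let $w$ solve Eq. (5). The coefficient $d_\kappa$ vanishes at no more than one positive site.

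Suppose it vanishes at $\kappa_*$. Then $\phi_{\kappa_*}=0$ by Eq. (5). The restriction $\tilde\phi$ of $\phi$ to $\kappa>\kappa_*$ therefore satisfies $\langle\tilde\phi,G^{-1}\tilde\phi\rangle=\sum2|\tilde\phi_\kappa|^2/d_\kappa$. Since $d>d^0$, Eq. (10) forces $\tilde\phi=0$. The same argument applies to negative sites.

Let $\kappa_-<0<\kappa_+$ be the sites where $d$ vanishes, with $\kappa_\pm=\pm\infty$ if there is no such site. We have shown that $\phi=0$ outside $(\kappa_-,\kappa_+)$. Inside this interval, Eqs. (5) and (6) form a nondegenerate three-term recurrence for $\phi$, with $w_0=0$ if $\xi=0$. Hence $\phi$ is determined by $(\phi_{a-1},\phi_a)$. The Wronskian of two solutions is constant and vanishes at $\kappa_+$, so they are proportional.

Finally, suppose an eigenvector of $A_a(s)$ were orthogonal to $g_a$. Its extension by zero would solve Eq. (5) with $\phi_{a-1}=\phi_a=0$, which is impossible. We have proved the following.

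**Lemma 1.** *For $s>0$ and real $\nu$, the kernel of $B(\nu,s)$ has dimension at most one. No eigenvector of $A_a(s)$ is orthogonal to $g_a$.*

*An instability criterion.* For real $\nu$, let $\beta_1\le\beta_2\le\cdots$ be the eigenvalues of $B(\nu,s)$. By min-max, they are continuous in $\nu$, $s$ and $\xi\in(0,1)$, strictly decreasing in $s$, and tend to $-\infty$ as $\nu\to\pm\infty$.

Let $p$ denote either $s$ or $\xi\in(0,1)$. Suppose $\beta_n=0$ is a simple eigenvalue of $B$ at $(\nu_0,p_0)$. It extends to a function holomorphic in $\nu$ near $\nu_0$ and continuous in $p$ [17]. The zeros of this function are eigenvalues $\nu$, so it is not identically zero. By Hurwitz's theorem, it has a zero near $\nu_0$ for each $p$ near $p_0$. This gives the following criterion.

**Lemma 2.** *In this situation, suppose $\beta_n\neq0$ on a fixed real neighborhood of $\nu_0$ for all $p$ on one side of $p_0$. Then, for such $p$ close enough to $p_0$, there is a non-real eigenvalue near $\nu_0$.*

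## III. Reductions and long-wave limits

### III.A The one-dimensional reduction

Let $\chi=\xi(1-\xi)$. By Eq. (12), $\alpha_0^a(0)=\alpha_0^b(0)=-\chi-2P$ and $\|g_a\|^2\|g_b\|^2=P^2+P\chi$. At $s=0$ the span of $(g_a,0)$ and $(0,g_b)$ is invariant under $B$. The eigenvalues of $B(\nu,0)$ are therefore

$$-\chi-2P\pm\sqrt{\nu^2+4P^2+4P\chi},\qquad \alpha^a_j(0)-\nu,\qquad \alpha^b_j(0)+\nu\quad(j\ge1). \tag{13}$$

The one-dimensional spectrum consists of $\pm\chi$, $\alpha_j^a(0)$ and $-\alpha_j^b(0)$ with $j\ge1$. It is real, in agreement with [8].

### III.B Recovery of the Whitham dispersion relation

Let $A_a^\perp$ be the compression of $A_a(s)$ to $g_a^\perp$, and let $h$ be the projection of $\kappa^{-1}g_a/\|g_a\|$ onto $g_a^\perp$. Taking Schur complements, the eigenvalue condition becomes $F_a(\nu)F_b(-\nu)=4P^2+4P\chi$, where

$$F_a(\nu)=\frac{\|g_a\|^2}{M_a(\nu)}=\alpha_0^a(0)-\nu-\frac s{a+\rho}-s^2\langle h,(A_a^\perp-\nu)^{-1}h\rangle. \tag{14}$$

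This holds wherever $A_a^\perp-\nu$ and $A_b^\perp+\nu$ are invertible.

*Transverse modulations.* For $\xi=0$ and $s\to0$, the last term is $O(s^2)$ uniformly in $|\nu|\le1$. By Rouché's theorem there are two eigenvalues in this disk, and they satisfy

$$\nu^2=4\rho s+O(s^2).$$

This justifies the formula $W^2=4\lambda(r_2-r_1)L^2$ of [10], where $W$ and $(K,L)$ denote the frequency and wave vector of the modulation.

*Oblique modulations.* Let $\xi\to0^+$ with $s=\hat s\xi^2$, $\hat s\neq0$ and $\nu=\hat\nu\xi$. In $F_b$ the last term is $O(\xi^4)$.

To treat $F_a$, let $\delta$ be the unit vector at the site $\kappa=\xi$. Then

$$h=(\xi P)^{-1/2}(\delta+o(1)),\qquad s\kappa^{-1}=\hat s\xi\,\delta\delta^T+O(\xi^2).$$

The explicit eigenvector of $A_a(0)$ with eigenvalue $\xi(\xi+c)$ is $\delta+O(\xi^{1/2})$ after normalization. The higher eigenvalues exceed $1+c$. Hence

$$(A_a^\perp-\nu)^{-1}=\frac{\delta\delta^T}{\xi(c-\hat s-\hat\nu)}+O(\xi^{-1/2}),$$

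locally uniformly for $\hat\nu\ne c-\hat s$. Dividing the eigenvalue condition by $\xi^2$ and passing to the limit gives

$$(\hat\nu^2-1-2c\hat s)(c-\hat s-\hat\nu)=2\hat s^2. \tag{15}$$

On the other hand, eliminating the amplitudes from the linearized 2DBO-Whitham system of [10], in which the equation for $r_2$ decouples, gives

$$[(W-2Kr_2)(W-2Kr_3)-2\lambda cL^2](KW-\lambda L^2)=2L^4.$$

With $K=\xi$, $L=\ell$ and $W=c\xi-\nu$, this is exactly Eq. (15). By Hurwitz's theorem, *every root of this Whitham dispersion relation is the long-wave limit of a rescaled true eigenvalue.*

## IV. Stability of periodic solutions

### IV.A Thresholds at a fixed Floquet exponent

*Instability intervals.* The function $\max_\nu\beta_n(\nu,s)$ is continuous and strictly decreasing in $s$. It is positive for very negative $s$, since then $d_\kappa>2\|G\|$ at $\nu=0$. It is negative for $s\ge n^2(n+c)$, since then $d_\kappa\le0$ on the first $n$ sites of one sign or the other. Let $S_n(\xi)$ be its unique zero. Since $\beta_n(0,s)\to\infty$ as $n\to\infty$, we have $S_n\to\infty$.

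By Eq. (13), $\beta_1(\nu,0)<0$ for all $\nu$, while $\beta_2(\nu,0)>0$ for $|\nu|$ slightly larger than $\chi$. Thus $S_1<0<S_2$.

At $s=S_n$, the eigenvalue $\beta_n=0$ at a maximizing $\nu$ is simple. For $n\ge2$ this is Lemma 1. For $n=1$ it follows from the Perron-Frobenius argument, because all off-diagonal entries of $B$ are negative. For $s>S_n$ we have $\beta_n<0$ for all real $\nu$. Lemma 2 therefore gives instability for $s$ slightly above $S_n$.

*The cutoff for 2DBOI.* Eigenvectors $z,z'$ with eigenvalues $\nu,\nu'$ satisfy $(\bar\nu-\nu')\langle z,Jz'\rangle=0$. Hence, for every real $\nu_0$,

$$\langle z,B(\nu_0,s)z'\rangle=0\quad\text{if }\nu'\ne\bar\nu. \tag{16}$$

If $s\le S_1$, then $B(\nu_0,s)\ge0$ for some real $\nu_0$. An eigenvector with non-real $\nu$ would lie in the kernel of $B(\nu_0,s)$, by Eq. (16) with $z'=z$. This is impossible, so the wave is stable.

*The first threshold for 2DBOII.* Let $S^\pm>0$ be the zero of $\max_{\pm\nu\ge0}\beta_2(\nu,s)$, and set $S_*=\min(S^+,S^-)$. Equation (13) gives $\beta_2(0,s)<0$ for $s>0$. The relevant maximizer is thus nonzero, and Lemmas 1 and 2 give instability just above $S_*$.

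Now let $0<s\le S_*$. Let $\nu_-<0<\nu_+$ be the zeros of $\beta_2$ closest to the origin on either side, and let $z'$ be a unit vector in $\ker B(\nu_-,s)$. Since $-\langle z',Jz'\rangle=\partial_\nu\beta_2(\nu_-)\le0$,

$$\langle z',B(\nu_+,s)z'\rangle=(\nu_--\nu_+)\langle z',Jz'\rangle\le0.$$

Suppose $z$ is an eigenvector with non-real $\nu$. By Eq. (16), $B(\nu_+,s)$ is nonpositive on the two-dimensional span of $z$ and $z'$. This span contains a nonzero vector orthogonal to the lowest eigenvector of $B(\nu_+,s)$. Since $\beta_2(\nu_+)=0$, that vector lies in $\ker B(\nu_+,s)$. This contradicts the linear independence of eigenvectors for the distinct eigenvalues $\nu,\nu_-,\nu_+$. So the wave is stable.

*Co-periodic perturbations.* For $\xi=0$, each $\beta_n$ is even in $\nu$, so $S_*=S_2$. Equation (13) gives $\beta_2(c,0)=1$. As $|\kappa|\ge1$, it follows that $\beta_2(c,s)\ge1-s$ for $s>0$, and so $S_*\ge1$.

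For $s<0$ we use the even-odd splitting, as in the criterion of [18]. With $z_{e,o}=z_+\pm z_-$ and $L_{e,o}=A_1(s)\mp2g_1g_1^T$, Eq. (7) reads

$$L_ez_e=\nu z_o,\qquad L_oz_o=\nu z_e.$$

By Eq. (12), $L_o>0$ for $s<0$. Since $\beta_1$ is concave and even in $\nu$, the operator $L_e$ has a negative eigenvalue when $S_1<s<0$. The lowest eigenvalue of $L_e+\sigma^2L_o^{-1}$ is then negative at $\sigma=0$. By compactness, it is positive for large $\sigma$. It therefore vanishes at some $\sigma>0$, which gives $\nu=\pm i\sigma$.

Collecting these results, we have the following.

**Theorem 1.** *For every $r\in(0,1)$ and $\xi\in[0,1)$, the wave is stable for $\lambda\ell^2\le S_1$ and for $0\le\lambda\ell^2\le S_*$. It is unstable for $\lambda\ell^2$ in an open interval immediately above each of*

$$S_1<0<S_*\le S_2\le S_3\le\cdots\to\infty.$$

*For co-periodic perturbations, the 2DBOI wave is unstable if and only if $0<\ell^2<-S_1(0)$. The first threshold for the 2DBOII wave satisfies $1\le S_*(0)<4(2+c)$.*

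### IV.B Instability at every transverse wavenumber

Fix $s>0$ and $R>0$. For a large integer $j$, set

$$T=j(j+c),\qquad \xi=\frac s{T+\eta_1},\qquad \nu=-T-\eta_2,\qquad |\eta_1|,|\eta_2|\le R.$$

Below, $O(1)$ denotes a bound that is independent of $R$ once $j$ is large enough. We first locate the eigenvalues of the diagonal blocks of $B$.

- Equations (11) and (12) give $\alpha_0^a(0)-s/\xi\le\alpha_0^a(s)<\omega(\xi,s)$. Hence $\alpha_0^a(s)-\nu=\eta_2-\eta_1+O(1)$.
- Removing the site $\kappa=\xi$ and using min-max gives $\alpha_1^a(s)\ge\alpha_0^{1+\xi}(s)\ge-2P-s$.
- Since $b\ge1/2$, we have $|\alpha_i^b(s)-(i-\xi)(i-\xi+c)|\le2s$ for $i\ge1$. Hence $\alpha_j^b(s)+\nu=-\eta_2+O(1)$, while $\alpha_{j\pm1}^b(s)+\nu=\pm2j-\eta_2+O(1)$.

The block-diagonal part of $B$ thus has $j$ eigenvalues below $-j$, the two eigenvalues $\eta_2-\eta_1+O(1)$ and $-\eta_2+O(1)$, and all others above $j$. The coupling has norm at most $2P+1$. Therefore, for some $C>0$ independent of $R$,

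$$|\beta_{j+1}-\min(\eta_2-\eta_1,-\eta_2)|\le C.$$

Take $R=6C$ and restrict to $|\eta_1|\le4C$. Then $\beta_{j+1}<0$ at $\eta_2=\pm6C$. The maximum of $\beta_{j+1}$ over $|\eta_2|\le6C$ is positive at $\eta_1=-4C$ and negative at $\eta_1=4C$.

At the largest $\eta_1$ for which this maximum vanishes, it is attained at an interior point. The zero eigenvalue there is simple by Lemma 1. For larger $\eta_1$ the maximum is negative, so Lemma 2 applies.

**Theorem 2.** *For every $r\in(0,1)$, every $\ell\ne0$ and all sufficiently large $j$, the 2DBOII wave is unstable on an open interval of Floquet exponents*

$$\xi=\frac{\ell^2}{j(j+c)+O(1)},$$

*with non-real eigenvalues $\nu=-j(j+c)+O(1)$.*

### IV.C Growth rates of co-periodic modes

Let $\xi=0$. By Eq. (11), for each $n\ge1$ the decreasing function $\alpha_n^1(s)$ has a unique zero $s_n$, and

$$n^2(n+c)<s_n<(n+1)^2(n+1+c).$$

Let $z$ be the corresponding real null vector of $A_1(s_n)$. Set $\gamma_n=\langle g_1,z\rangle^2/\|z\|^2$, which is positive by Lemma 1. For $\nu=i\sigma$, Eq. (8) reads $2|M_1(i\sigma)|=1$. At $s=s_n$,

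$$M_1(i\sigma)=\frac{i\gamma_n}{\sigma}+R_n(\sigma),\qquad |R_n|\le\frac{\|g_1\|^2}{\min(-\omega(n,s_n),\,\omega(n+1,s_n))}, \tag{17}$$

where the bound follows from Eq. (11). Thus $|M_1(i\sigma)|$ tends to infinity as $\sigma\to0$, and it tends to zero as $\sigma\to\infty$. A root $\sigma_n>0$ exists, and a root persists for $s$ near $s_n$. We now find its size as $n\to\infty$.

*The limiting profile.* Define $\kappa_n\in(n,n+1)$ by $\kappa_n^2(\kappa_n+c)=s_n$. At $\nu=0$,

$$d_\kappa=(\kappa-\kappa_n)\frac{\kappa^2+\kappa\kappa_n+\kappa_n^2+c\kappa+c\kappa_n}{\kappa^2},\qquad |d_\kappa|\ge|\kappa-\kappa_n|.$$

Normalize $w=\sqrt\kappa\,z$ by $\|w\|=1$, and extend it by zero to $\kappa\le0$. Equation (5) gives $\sum(\kappa-\kappa_n)^2w_\kappa^2\le4\|G\|^2$. It follows that $\|z\|^2\sim1/n$, and that the shifted sequences $w_{n+1+m}$ are precompact in $\ell^2(\mathbb Z)$.

Along a subsequence they converge to some $w^\infty$, and $n+1-\kappa_n\to\theta\in[0,1]$. The limit satisfies $3(m+\theta)w_m^\infty=2(Gw^\infty)_m$. Equivalently, $\Phi=\sum w_m^\infty e^{imx}$ solves $3(-i\partial_x+\theta)\Phi=U\Phi$. Periodicity forces $\theta=2/3$, and the normalization gives

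$$\Phi=\pm\Big(\frac{1-re^{-ix}}{1-re^{ix}}\Big)^{2/3}.$$

The limit is unique up to sign, so $\kappa_n=n+\frac13+o(1)$. Then Eq. (17) gives $R_n=O(1/n)$, and hence $\sigma_n\sim2\gamma_n$.

Darboux's method at the branch point $e^{-ix}=1/r$ gives

$$|w^\infty_{-N}|\sim\frac{r^NN^{-5/3}}{(1-r^2)^{2/3}|\Gamma(-2/3)|},\qquad N\to\infty.$$

Since $|\Gamma(-2/3)|=\frac32\Gamma(1/3)$, the sequence $\phi^\infty=Gw^\infty$ satisfies

$$|\phi^\infty_{-N}|\sim\frac{r^NN^{-2/3}}{(1-r^2)^{2/3}\,\Gamma(1/3)}. \tag{18}$$

*Continuation to the origin.* We need $\phi_0=r\phi_1=\langle g_1,z\rangle$. For $1\le\kappa\le n$, let $p_\kappa=-2/d_\kappa$, which is positive and increasing. Let $\tau_\kappa=r\phi_{\kappa+1}/\phi_\kappa-1$. Equations (5) and (6) become

$$\tau_0=0,\qquad \tau_\kappa=\frac{r^2\tau_{\kappa-1}}{1+\tau_{\kappa-1}}+(1-r^2)p_\kappa.$$

By induction, $0\le\tau_\kappa\le p_\kappa\le2/(\kappa_n-\kappa)$. For $\kappa\le n-N$, both $\max p_\kappa$ and $\sum p_\kappa^2$ are $O(1/N)$. Summing the recurrence therefore gives

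$$\sum_{\kappa=1}^{n-N}\log(1+\tau_\kappa)=\sum_{\kappa=1}^{n-N}p_\kappa+O(1/N).$$

As $p_\kappa$ is monotone, the last sum differs by $O(1/N)$ from

$$\int_0^{n-N}\frac{2\kappa^2\,d\kappa}{s_n-\kappa^3-c\kappa^2}=\frac23\log\frac n{3N+1}+o(1),$$

where $n\to\infty$ with $N$ fixed. Hence

$$|\phi_0|=r^{n+1-N}|\phi_{n+1-N}|\,(3N/n)^{2/3}\,e^{O(1/N)+o(1)}.$$

Letting first $n\to\infty$ and then $N\to\infty$, and using Eq. (18), we obtain

$$|\phi_0|\sim\frac{r^{n+1}(3/n)^{2/3}}{(1-r^2)^{2/3}\,\Gamma(1/3)}.$$

Since $\sigma_n\sim2\gamma_n\sim2n\phi_0^2$, we arrive at the following.

**Theorem 3.** *For every $r\in(0,1)$ and $n\ge1$, the interval $n^2(n+c)<\ell^2<(n+1)^2(n+1+c)$ contains an open neighborhood of $s_n$ on which the 2DBOII wave has a purely growing co-periodic mode. As $n\to\infty$, we have $s_n=\kappa_n^2(\kappa_n+c)$ with $\kappa_n=n+\frac13+o(1)$, and the growth rate at $\ell^2=s_n$ is given by Eq. (3).*

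### IV.D Nonlinear instability

Consider Eq. (4) on the torus with periods $2\pi N_x$ in $x$ and $2\pi/\ell$ in $y$, where $N_x\in\mathbb N$. We work in $H^m$, with integer $m\ge3$, among functions of zero $x$-mean for each $y$. The constant-coefficient part of $\mathcal L$ is skew-adjoint. The usual energy method thus gives local solutions, which continue as long as their $H^m$ norm stays bounded.

Suppose the wave is unstable at $(\xi,\lambda\ell^2)$ for some $\xi\in N_x^{-1}\mathbb Z$. On each harmonic $e^{ij\ell y}$, the operator $\mathcal L$ is a finite sum of the Floquet operators of Sec. II. The real parts of all its eigenvalues have a supremum $\sigma_{\max}\in(0,2P+1]$.

Choose an eigenvalue $\mu$ with $\sigma=\mathrm{Re}\,\mu>\sigma_{\max}/2$ and a smooth eigenfunction $v_{10}=V(x)e^{ij\ell y}$. By Sec. III.A, $j\ne0$. Following the method of [15,16], set $v_{01}=\bar v_{10}$ and

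$$v^{\rm app}=\sum_{1\le p+q\le n}\delta^{p+q}e^{(p\mu+q\bar\mu)t}v_{pq}.$$

For $p+q\ge2$, define the coefficients recursively by

$$(p\mu+q\bar\mu-\mathcal L)v_{pq}=-\tfrac12\partial_x\sum v_{p'q'}\,v_{p-p',q-q'},\qquad v_{00}=0.$$

Each equation involves only the harmonic $(p-q)j$. It has a unique smooth solution because $(p+q)\sigma>\sigma_{\max}$. The function $v^{\rm app}$ is real. With $E=\delta e^{\sigma t}\le1$, it solves Eq. (4) up to $O(E^{n+1})$ in $H^m$.

Let $v$ be the solution with $v(0)=v^{\rm app}(0)$, and let $\psi=v-v^{\rm app}$. The energy estimate gives

$$\frac d{dt}\|\psi\|_{H^m}\le C_0\big(1+\|v^{\rm app}\|_{H^{m+3}}+\|\psi\|_{H^m}\big)\|\psi\|_{H^m}+C_nE^{n+1},$$

with $C_0$ independent of $n$. Choose $n$ such that $(n+1)\sigma>3C_0$. Then choose $E_0$ so small that $\|v^{\rm app}\|_{H^{m+3}}\le1$ for $E\le E_0$.

As long as $\|\psi\|_{H^m}\le1$, Gronwall's inequality gives $\|\psi\|_{H^m}\le C_n'E^{n+1}$. After decreasing $E_0$, this bound closes, and the solution exists up to $t=\sigma^{-1}\log(E_0/\delta)$. At that time, the part of $v$ with zero $y$-mean has $L^2$ norm at least $\sqrt2E_0\|v_{10}\|_{L^2}-CE_0^2$. For small $E_0$ this is a positive constant independent of $\delta$.

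The intervals in Theorem 2 contain rational values of $\xi$. Combining this with Theorem 1 gives our last result.

**Theorem 4.** *If the wave is spectrally unstable on such a torus, then there are solutions that start $O(\delta)$ from it in $H^m$ and, at a time $O(|\log\delta|)$, are at a fixed positive $L^2$ distance from every $y$-independent function. For every 2DBOII wave (2), this occurs:*

- *for every transverse period, with a suitable $N_x$;*
- *for every $N_x$, including $N_x=1$, on an unbounded open set of $\ell$.*

## V. Conclusions

We derived an exact dispersion relation for the periodic waves of the 2DBO equation and showed that it reduces to the Whitham relation in the long-wave limit. We then proved that every nonconstant periodic wave (2) of the 2DBOII equation is spectrally and nonlinearly unstable. We also determined sharp stability thresholds for both signs of $\lambda$, and the growth rates of an infinite family of co-periodic modes.

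Physically, these results separate deep-water internal waves from their shallow-water counterparts governed by KPII, whose periodic waves are spectrally stable. Within the 2DBOII model, no restriction on the transverse period stabilizes an infinitely long wave train. For co-periodic perturbations, the prediction of [10] is correct for $\ell^2\le S_*(0)$ and fails immediately beyond. The growth rates (3) are exponentially small in $\ell^{2/3}$ and of high order in the amplitude, which helps explain why earlier expansions did not detect them.

Several questions remain open. We have not determined the upper endpoints of the instability intervals in general, or the largest growth rate. Nonlinear instability was proved on periodic domains only, not for localized perturbations. It would also be of interest to learn how these instabilities affect two-dimensional dispersive shock waves.
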